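\documentclass[aps,onecolumn,letterpaper]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Strongly coupled $\mathcal N=4$ super Yang-Mills plasma at imaginary R-charge
chemical potential: Equation of state from a sharp energy bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The black 3-brane that has been used to model the Coulomb-branch plasma of $\mathcal N=4$
super Yang-Mills theory is a saddle at imaginary R-charge chemical potential. We find the
equation of state for all values of the three imaginary potentials, within the $SO(6)$
gauged supergravity of twenty scalars and fifteen non-Abelian vectors. The pressure is minus
the ground-state energy density on a twisted circle, and we prove a sharp lower bound on this
energy for maximal initial data with no assumed symmetry, under the topological hypothesis of
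Brendle and Hung. This extends the Horowitz-Myers inequality to every R-symmetry twist.
Up to the supersymmetric value of the twist the minimum is attained by the rotating brane.
Beyond that value it is attained by a $\Z_k$ quotient of a rotating brane which is smooth in
ten dimensions, and not by the zero-energy geometries proposed earlier. Arbitrarily large $k$
occur, and the pressure vanishes exactly when the twist preserves supersymmetry. On the
one-parameter Coulomb-branch family the pressure is analytic at $T=T_{min}$. The only
transition there is of third order, at the supersymmetric endpoint.
\end{abstract}

\maketitle

\section{Introduction}

In the AdS/CFT correspondence \cite{AdSCFT}, rotating black 3-branes describe $\mathcal N=4$
super Yang-Mills (SYM) theory at finite temperature and R-charge, and their extremal limits
describe points of the Coulomb branch \cite{KLT}. Mamo \cite{Mamo} studied the branes with one
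imaginary rotation parameter $r_0$. Holding $r_0$ fixed, he obtained an equation of state (EoS)
with large and small black hole branches, and reported a second-order transition at the
temperature $T_{min}$ where they meet.

The only sources in these solutions are the temperature $T=1/\beta$ and the boundary values
of the gauge fields. They are therefore saddles of
\begin{equation}\label{Z}
Z=\mathrm{Tr}\;e^{-\beta\hat H+i\theta\cdot\hat J},\qquad
\theta=(\theta_1,\theta_2,\theta_3)\in\mathbb R^3 ,
\end{equation}
where the charges $\hat J_i$ rotate three orthogonal planes of $\mathbb R^6$. If the path
integral is sliced along a long spatial direction, the pressure $P$ becomes minus the energy
density of the ground state on a circle of length $\beta$ with twist $\theta$. At large $N_c$
and strong coupling, the dictionary identifies this energy with the least energy of classical
bulk initial data. Finding the EoS is thus a minimization problem.

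At $\theta=0$, Horowitz and Myers \cite{HM} conjectured that the AdS soliton is the minimizer.
Brendle and Hung \cite{BH,BH2} proved this for pure gravity under a topological hypothesis.
For $\theta\ne0$, explicit solutions have been constructed and compared
\cite{AR,ANO,KS,ANNOS}. The most general analysis \cite{ANNOS} reduces the three-charge
solitons to the roots of a quintic and finds the supersymmetric ones at
$|\theta|_1\equiv\sum_i|\theta_i|=2\pi$. In \cite{AR,ANO} the lowest known solution is taken to
be the ground state, and beyond the supersymmetric twist this solution has zero energy.
We know of no published proof of minimality at any non-supersymmetric $\theta\neq0$.

In this paper we solve the minimization problem for all $\theta$ in the $SO(6)$ truncation of
Type IIB supergravity \cite{CLPST}, for the class of data specified in section~\ref{bound}.
We set the AdS radius to one and write $\C=1/16\pi G_5=N_c^2/8\pi^2$. Define
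\begin{equation}\label{p}
p(\theta)=\inf_{t\in(-1,1)^3}\frac{(2\pi-t\cdot\theta)_+^4}{16\prod_i(1-t_i^2)},\qquad
p_{k,n}(\theta)=\frac{p(k\theta-2\pi n)}{k^4},
\end{equation}
where $x_+=\max(x,0)$. A label $(k,n)$ always satisfies
\begin{equation}\label{parity}
k\in\{1,2,\dots\},\qquad n\in\Z^3,\qquad n_1+n_2+n_3\equiv k-1\pmod 2 .
\end{equation}
Our result is
\begin{equation}\label{main}
P(T,\theta)=\C\,T^4p_*(\theta),\qquad p_*(\theta)=\max_{(k,n)}\,p_{k,n}(\theta).
\end{equation}
The competitors allowed in the proof include inhomogeneous geometries, scalar hair and
non-Abelian gauge fields.

The proof follows the strategy of \cite{BH}, which combines minimal slicing \cite{SY} with an
estimate along parallel curves. The use of a superpotential to control scalars goes back to
\cite{Townsend}. The new ingredient is a three-parameter family of weights, which controls the
scalars and the non-Abelian holonomy together and without loss. Orbifold black holes of the
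type we use appear in the superconformal index \cite{ABMM}, and related quotients appear at
imaginary spatial rotation \cite{fractal}. What is new here is that they minimize the energy,
and that the minimizing quotient can always be taken smooth.

Section~\ref{thermo} gives the EoS of the rotating branes and revisits \cite{Mamo}.
Section~\ref{phases} constructs the quotients and derives the phase structure of $p_*$.
Section~\ref{bound} proves the energy bound.

\section{\label{thermo}Thermodynamics of the rotating branes}

The fields of \cite{CLPST} are the metric, an $SO(6)$ gauge field $A$ with curvature $F$, and a
positive symmetric $6\times6$ matrix $X$ with $\det X=1$. For $6\times 6$ matrices put
\begin{equation}
w=\tfrac12\tr X,\quad q=\tfrac12\tr X^2,\quad
\langle Y,Y'\rangle=\tfrac12\tr(Y^TY'),\quad
|Y|_X^2=\tfrac12\tr(X^{-1}YX^{-1}Y^T).
\end{equation}
Apart from a Chern-Simons term, the Lagrangian is
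\begin{equation}\label{L}
\C\big[R-2(q-w^2)-\tfrac12|DX|^2-\tfrac12|F|^2\big],
\end{equation}
with $|DX|^2=\sum_a|D_aX|_X^2$ and $|F|^2=\sum_{a<b}|F_{ab}|_X^2$ in an orthonormal Euclidean
frame. Let $J_i\in\mathfrak{so}(6)$ generate the rotations of the three planes, so that
$\langle J_i,J_j\rangle=\delta_{ij}$. Exponentials of the $J_i$ are taken in
$\mathrm{Spin}(6)=SU(4)$.

The Euclidean three-charge brane \cite{BCS,Ten,RS} is
\begin{gather}
ds^2=\Omega^{2/3}(dx^2+dy^2+dz^2)+\frac{f^2}{\Omega^{4/3}}\,d\tau^2
+\frac{\Omega^{2/3}r^2}{f^2}\,dr^2,\label{metric}\\
X=\Omega^{2/3}\,\mathrm{diag}(h_1,h_1,h_2,h_2,h_3,h_3)^{-1},\qquad
A=\sum_i\sqrt m\,a_i\Big(\frac1{h_i(r_h)}-\frac1{h_i}\Big)J_i\,d\tau,\nonumber
\end{gather}
where
\begin{equation}\label{funcs}
h_i=r^2-a_i^2,\qquad \Omega^2=h_1h_2h_3,\qquad f^2=\Omega^2-mr^2,\qquad S\equiv\sum_ih_i^{-1}.
\end{equation}
We parametrize it by $r_h>0$ and $t_i=a_i/r_h\in(-1,1)$, with $m=r_h^4\prod_i(1-t_i^2)$.
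Then $f^2$ has a simple zero at $r_h$ and is positive for $r>r_h$. Smoothness at $r_h$ and the
boundary value of $A$ give
\begin{equation}\label{Ttheta}
2\pi T=\frac{\sqrt m}{r_h}\Big(\sum_i\frac1{1-t_i^2}-1\Big),\qquad
\theta_i=\frac{\beta\sqrt m}{r_h}\,\frac{t_i}{1-t_i^2}.
\end{equation}
The holographic stress tensor is traceless, with pressure $\C m$ \cite{SS,ANNOS}.

To invert (\ref{Ttheta}), set $b=\beta\sqrt m/2r_h$ and $y_i=2b/(1-t_i^2)$. Then
$\theta_i=t_iy_i$ and $\theta_i^2=y_i(y_i-2b)$, so that
\begin{equation}\label{b}
2\pi=b+\sum_i\sqrt{b^2+\theta_i^2},\qquad y_i=b+\sqrt{b^2+\theta_i^2},\qquad
\beta^4m=2b\,y_1y_2y_3 .
\end{equation}
The right side of the first equation increases with $b>0$. Hence there is exactly one brane
with $m>0$ for each $\theta$ in the open octahedron $|\theta|_1<2\pi$, and there is none outside
it. By the implicit function theorem this brane depends analytically on $\theta$.

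\medskip\noindent{\bf Lemma 1.} {\it For $|\theta|_1<2\pi$, $p(\theta)=\beta^4m$. Otherwise
$p(\theta)=0$.}

\smallskip\noindent{\it Proof.} Let $|\theta|_1<2\pi$, define $b,y_i$ by (\ref{b}), and let
$t\in(-1,1)^3$ be arbitrary. Using $\theta_i^2=y_i(y_i-2b)$ and then the inequality of
arithmetic and geometric means (AM--GM),
\begin{equation}
2\pi-t\cdot\theta=b+\sum_i\frac{y_i}2(1-t_i^2)+\sum_i\frac{y_i}2\Big(t_i-\frac{\theta_i}{y_i}\Big)^2
\ge2\Big[2b\prod_iy_i(1-t_i^2)\Big]^{1/4}.
\end{equation}
Equality holds at $t_i=\theta_i/y_i$, where $y_i(1-t_i^2)/2=b$. If $|\theta|_1\ge2\pi$, take
$t_i=(1-\epsilon)\,\mathrm{sgn}\,\theta_i$. The quotient in (\ref{p}) is then $O(\epsilon)$.
\hfill$\square$\medskip

It follows that $p$ is continuous, is invariant under permutations and sign changes of the
$\theta_i$, and obeys $p\le p(0)=\pi^4$. With $\mu_i=T\theta_i$, differentiating (\ref{p}) at
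the minimizing $t$ gives the first law
\begin{equation}\label{first}
d(\C m)=s\,dT-2\C\sqrt m\sum_ia_i\,d\mu_i ,
\end{equation}
where $s=4\pi\C\,r_h\sqrt m$ is the Bekenstein-Hawking entropy density.

The solution of \cite{Mamo} has $a=(r_0,0,0)$. In terms of $\kappa=r_0^2/r_h^2$,
\begin{equation}\label{single}
\theta_1=\frac{2\pi\sqrt\kappa}{2-\kappa},\qquad p=\frac{\pi^4(1-\kappa)^3}{(1-\kappa/2)^4}.
\end{equation}
As $\kappa$ runs from $0$ to $1$, $\theta_1$ increases from $0$ to $2\pi$. The large and small
black holes thus belong to different values of the source $\theta_1$. They meet at
$\kappa=2/3$, that is, at $\theta_1=\pi\sqrt{3/2}$, where $p$ is analytic. The temperature
$T_{min}$ is only a turning point of the curve $r_0=\mathrm{const}$ in the $(T,\mu_1)$ plane.
Along this curve $\mu_1=r_0/\sqrt{1-\kappa}$, and (\ref{first}) gives
\begin{equation}
\int s\,dT=\C m+\C\,r_0^4\ln\frac{\kappa}{1-\kappa}+\mathrm{const}.
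\end{equation}
This is the quantity identified with the pressure in \cite{Mamo}. Its logarithm is the work
done in changing the chemical potential, and it is the origin of the trace anomaly found
there.

\section{\label{phases}Quotient branes and the phase diagram}

Take the brane with period $k\beta$ and twist $k\theta-2\pi n$. In its uplift \cite{Ten}, the
three azimuthal angles of $S^5$ enter through $d\phi_i+A^i$. Divide by the $\Z_k$ generated by
\begin{equation}\label{Zk}
(\tau,\phi_i)\to(\tau+\beta,\ \phi_i+2\pi n_i/k).
\end{equation}
The quotient has period $\beta$ and twist $(k\theta-2\pi n)/k+2\pi n/k=\theta$. On fermions, $k$
turns around the thermal circle act as $(-1)^ke^{k\theta\cdot J}$. The covering brane requires
$-e^{(k\theta-2\pi n)\cdot J}$, and the two agree precisely when (\ref{parity}) holds. The
quotient is therefore a saddle of (\ref{Z}), with pressure $\C T^4p_{k,n}(\theta)$.

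Fixed points of (\ref{Zk}) can occur only at $r=r_h$, where $\Z_k$ acts on
$S^5\subset\mathbb C^3$ by the phases $e^{2\pi in_i/k}$. The ten-dimensional quotient is smooth
if $\gcd(n_i,k)=1$ for each $i$. The five-form flux through $S^5/\Z_k$ is then $N_c/k$, so the
large-$N_c$ limit is to be taken through multiples of $k$.

Since $p_{k,n}\le\pi^4/k^4$, and only finitely many $n$ contribute for each $k$, the maximum in
(\ref{main}) is attained. We call $\theta$ supersymmetric if $-e^{\theta\cdot J}$ fixes a
supercharge, that is, if $\pm\theta_1\pm\theta_2\pm\theta_3\in2\pi+4\pi\Z$ for some choice of
signs.

\medskip\noindent{\bf Proposition 2.} {\it
\begin{itemize}
\item[(a)] If $|\theta|_1\le2\pi$, then $p_*=p$.
\item[(b)] A maximizing label $(k,n)$ with the least $k$ has $\gcd(n_i,k)=1$ for $i=1,2,3$.
\item[(c)] $p_*(\theta)=0$ if and only if $\theta$ is supersymmetric.
\item[(d)] For $\theta=(\vartheta,\vartheta,\vartheta)$ with $2\pi/3<\vartheta\le\pi$, the label
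$(2,(1,1,1))$ is maximizing. As $\vartheta\to2\pi$ from below, every maximizing $k$ tends to
infinity.
\end{itemize}}

\noindent{\it Proof.} By (\ref{p}), $p_{k,n}$ is the infimum over $t$ of
$[2\pi(1+t\cdot n)/k-t\cdot\theta]_+^4/16\prod_i(1-t_i^2)$. Since $|t_i|<1$, this gives the
comparison rule
\begin{equation}\label{nest}
\Big|\frac nk-\frac{n'}j\Big|_1\le\frac1j-\frac1k\quad\Longrightarrow\quad
p_{k,n}\le p_{j,n'}\ \text{ everywhere}.
\end{equation}

(a) If $p_{k,n}(\theta)>0$, then $2\pi|n|_1\le k|\theta|_1+|k\theta-2\pi n|_1<2\pi(k+1)$. By
(\ref{parity}), $|n|_1\le k-1$. Now apply (\ref{nest}) with $(j,n')=(1,0)$.

(b) Suppose that $c=\gcd(n_1,k)>1$, and put $j=k/c$ and $n_1'=n_1/c$. Every point of the plane
lies within $\ell^1$ distance $1$ of an integer point whose coordinate sum has a prescribed
parity. We can therefore choose $n_2',n_3'$ so that $(j,n')$ obeys (\ref{parity}) and
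$|n-cn'|_1\le c$. Modulo $2$, $|n-cn'|_1\equiv k-1-c(j-1)=c-1$. Hence $|n-cn'|_1\le c-1$, which
is the hypothesis of (\ref{nest}). So $(j,n')$ is also maximizing, contrary to the choice of
$k$. The same argument applies to $n_2$ and $n_3$.

(c) The eigenvalues of $-e^{\theta\cdot J}\in SU(4)$ are $e^{2\pi i\alpha_a}$, with
$\alpha_a=\frac12+\varepsilon_a\cdot\theta/4\pi$. Here $\varepsilon_a$ runs over the four sign
vectors with an even number of minus signs. The map $\theta\mapsto\alpha$ is a bijection onto
the hyperplane $\sum_a\alpha_a=2$, and $|\theta|_1<2\pi$ if and only if all $\alpha_a\in(0,1)$.
For fixed $k$, the twists $k\theta-2\pi n$ correspond exactly to the points of this hyperplane
that are congruent to $k\alpha$ modulo $\Z^4$. Thus some $p_{k,n}$ is positive if and only if
no $k\alpha_a$ is an integer and the fractional parts satisfy
\begin{equation}
\sigma_k\equiv\sum_a\{k\alpha_a\}=2 .
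\end{equation}
If $\theta$ is supersymmetric, some $\alpha_a$ is an integer, and this never happens.

Otherwise $\sigma_1\in\{1,2,3\}$. If $\sigma_1=2$ we are done. The symmetry
$\theta\to-\theta$ of $p_*$ exchanges the other two cases, so let $\sigma_1=1$. Then
$\sigma_k=k-\sum_a\lfloor k\{\alpha_a\}\rfloor$. Hence $\sigma_k-\sigma_{k-1}\le1$, with
equality only if none of the integer parts jumps. By Dirichlet's approximation theorem there
is $K\ge2$ with all $K\alpha_a$ as close to integers as we wish. Then $\{(K-1)\alpha_a\}$ is
close to $1-\{\alpha_a\}$, so $\sigma_{K-1}=3$. At the first $k$ with $\sigma_k\ge2$ we must
have $\sigma_k=2$ and no jump. The absence of a jump implies that no $k\alpha_a$ is an integer.

(d) If $p_{k,n}>0$, then $\sum_i|k\vartheta/2\pi-n_i|<1$. So all $n_i$ equal one integer
$\bar n$, and $k-1<3\bar n<3k/2+1$. With (\ref{parity}) this gives $3\bar n\ge k+1$ and
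$2\bar n\le k$. Therefore $3|\bar n/k-\frac12|\le\frac12-\frac1k$, and (\ref{nest}) applies.
Finally, for $\vartheta=2\pi-4\pi\epsilon$ with small $\epsilon>0$ we have
$\{\alpha\}=(1-3\epsilon,\epsilon,\epsilon,\epsilon)$. Then $\sigma_k=1$ whenever
$3k\epsilon<1$, while $p_*>0$ by (c). \hfill$\square$\medskip

The order of the transitions on the boundary of the octahedron follows from (\ref{b}). Near an
interior point of a face, $b\simeq2\pi-|\theta|_1$, and
\begin{equation}
p\simeq2|\theta_1\theta_2\theta_3|\,(2\pi-|\theta|_1).
\end{equation}
Since $p_*\ge0$ on the other side, $p_*$ has a kink, and the transition is of first order. On
the axis (\ref{single}) we have instead $3b\simeq2\pi-\theta_1$ and $p\simeq16\pi b^3$. The
twists $\theta_1$ and $4\pi-\theta_1$ are equivalent, so
\begin{equation}\label{third}
p_*(\theta_1,0,0)\simeq\frac{16\pi}{27}\,|2\pi-\theta_1|^3 .
\end{equation}
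This third-order transition is the only one on the axis, modulo the period $4\pi$.

The line in (d) is that of minimal gauged supergravity \cite{AR,KS}. Immediately beyond the
supersymmetric value $\vartheta=2\pi/3$, the $\Z_2$ quotient has positive pressure, and so
lower energy than Poincar\'e AdS. At $\vartheta=\pi$ its pressure is $1/16$ of the untwisted
value.

The free theory provides a check of this last number. With gauge holonomy $W$, its pressure at
$\vartheta=\pi$ is
\begin{equation}
\frac{T^4}{\pi^2}\sum_{l\ge1}\frac{|\tr\,W^l|^2}{l^4}\Big[2+6(-1)^l-8\cos\frac{\pi l}2\Big].
\end{equation}
The bracket is $-4$ for odd $l$, $16$ for $l\equiv2$ and $0$ for $l\equiv0\pmod4$. The maximum
occurs when the eigenvalues of $W$ are divided equally between $\pm1$, and it is again $1/16$
of the untwisted value.

\section{\label{bound}The energy bound}

\subsection{Statement}

Let $\gamma=d\tau^2+dx^2+dy^2$ be a flat metric on $T^3$, with $\tau$ of period $\beta$ and
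$x,y$ of arbitrary periods. Let $M$ be a connected oriented four-manifold without boundary
that is the union of a compact set and an end $[\rho_1,\infty)\times T^3$. Consider a smooth
metric $g$, an $SU(4)$ connection $A$ and a field $X$ on $M$. We call these data
\emph{admissible for $(\beta,\theta)$} if the following three conditions hold.

(i) The scalar curvature obeys
\begin{equation}\label{con}
R\ge\U\equiv2(q-w^2)+\tfrac12|DX|^2+\tfrac12|F|^2 .
\end{equation}
On a maximal slice this follows from the Hamiltonian constraint of (\ref{L}), because the
extrinsic curvature, the electric fields and the scalar momenta contribute non-negative terms.

(ii) As $\rho\to\infty$,
\begin{equation}
g=\frac{d\rho^2}{\rho^2}+\rho^2\gamma+\rho^{-2}Q+o(\rho^{-4}),\qquad
\ln X=\rho^{-2}\mathcal O+o(\rho^{-2}),
\end{equation}
with $Q$ and $\mathcal O$ smooth on $T^3$. The metric error is measured in the $C^1$ norm of
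$d\rho^2/\rho^2+\rho^2\gamma$. In radial gauge, $A$ converges uniformly to a flat connection on
$T^3$ whose holonomy along $\tau$ is conjugate to $e^{\theta\cdot J}$.

(iii) The circle-valued coordinates $x$ and $y$ extend smoothly to $M$.

Condition (iii) is the hypothesis of \cite{BH}. It excludes finite-volume phases in which one
of the large spatial circles shrinks.

Let $H$ be the mean curvature of a torus $\rho=\mathrm{const}$. By (ii),
\begin{equation}
\rho^4(w-H)\to\mathfrak e\equiv2\,\tr_\gamma Q+\tfrac14\tr\,\mathcal O^2 .
\end{equation}
The holographic energy density, with the standard counterterms \cite{ANO,ANNOS}, is
$2\C\mathfrak e$. Its average over $T^3$ is denoted by $\mathcal E=2\C\bar{\mathfrak e}$. We
also admit $\Z_k$ quotients of data that are admissible for $(k\beta,k\theta-2\pi n)$. They have
the same $\mathcal E$ as their covers.

\medskip\noindent{\bf Theorem 3.} {\it For every $\beta>0$ and $\theta\in\mathbb R^3$, all
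admissible data and all such quotients satisfy
\begin{equation}\label{thm}
\mathcal E\ge-\C\,T^4p_*(\theta).
\end{equation}
If $\theta$ is not supersymmetric, equality is attained by a slice $z=\mathrm{const}$ of a
quotient brane that is smooth in ten dimensions. For $|\theta|_1<2\pi$ it is attained by the
brane (\ref{metric}) itself.}\medskip

For supersymmetric $\theta$ the bound is $\mathcal E\ge0$, which is the energy of Poincar\'e AdS
and of the supersymmetric solitons. For $X=1$, $A=0$ and $\theta=0$, Theorem~3 is the energy
inequality of \cite{BH} on a product torus. We will deduce it from the following estimate at
finite cutoff.

\medskip\noindent{\bf Proposition 4.} {\it Let $\Sigma_0\subset M$ be the compact region
bounded by a graph over $T^3$ in the end, and suppose that $H-w\ge\delta>0$ on
$\partial\Sigma_0$. Then there are a loop in $\partial\Sigma_0$, of length $L$ and homotopic in
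$T^3$ to an odd multiple of the $\tau$ circle, and a vector $\tilde\theta$ with
$e^{\tilde\theta\cdot J}$ conjugate to the holonomy of this loop, such that}
\begin{equation}\label{local}
\delta L^4\le\tfrac12\,p(\tilde\theta).
\end{equation}

The proof occupies the next three subsections. It uses two elementary facts about $X$. First,
$w\ge3$ by AM--GM. Second,
\begin{equation}\label{gradw}
|\nabla w|^2\le\big(q-\tfrac13w^2\big)\,|DX|^2
\end{equation}
along any submanifold. Indeed, $Y=X^{-1/2}(D_aX)X^{-1/2}$ is traceless, so
$\nabla_aw=\langle X-w/3,Y\rangle$, and (\ref{gradw}) is the Cauchy-Schwarz inequality.

\subsection{Reduction to a surface}

This step is the slicing of \cite{BH}, with the function $\U$ carried along. We construct
connected submanifolds $\Sigma_j$ of dimension $4-j$, with
$\partial\Sigma_j\subset\partial\Sigma_0$, and functions $\psi_j$ on them, such that
\begin{equation}\label{Cj}
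R_j-2\Delta\psi_j-\Big(1+\frac1j\Big)|\nabla\psi_j|^2\ge\U,\qquad
H_j+\partial_\eta\psi_j\ge w+\delta\ \text{ on }\partial\Sigma_j .
\end{equation}
Here $R_j$ is the scalar curvature, $H_j$ is the mean curvature of the boundary, and $\eta$ is
the outward normal. For $j=0$ we set $\psi_0=0$ and omit the gradient term.

We use the following standard result \cite{Gruter,BH}. In a compact oriented manifold of
dimension $3$ or $4$ with strictly mean convex boundary, each non-zero relative homology class
of codimension one has a volume-minimizing representative. It is an integer combination of
smooth, properly embedded, oriented hypersurfaces that meet the boundary orthogonally. The
same holds for the weighted volume $\int e^{\psi_j}$, because this is the volume of a conformal
metric whose boundary is mean convex by (\ref{Cj}).

Let $\Sigma_{j+1}$ be a component of a weighted minimizer in $\Sigma_j$, with normal $\nu$ and
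second fundamental form $\mathbb K$. Its mean curvature is $-\partial_\nu\psi_j$. By stability,
the lowest eigenfunction $e^\varphi$ of its Jacobi operator satisfies
\begin{equation}
-\Delta\varphi-|\nabla\varphi|^2-\nabla\psi_j\cdot\nabla\varphi\ge
\mathrm{Ric}(\nu,\nu)+|\mathbb K|^2-\nabla^2\psi_j(\nu,\nu),\qquad
\partial_\eta\varphi=\mathbb K_{\partial\Sigma_j}(\nu,\nu).
\end{equation}
The operators on the left act on $\Sigma_{j+1}$. We insert
\begin{equation}
2\,\mathrm{Ric}(\nu,\nu)=R_j-R_{j+1}+(\partial_\nu\psi_j)^2-|\mathbb K|^2,\qquad
\nabla^2\psi_j(\nu,\nu)=\Delta_{\Sigma_j}\psi_j-\Delta\psi_j+(\partial_\nu\psi_j)^2 .
\end{equation}
For $\psi_{j+1}=\psi_j+\varphi$ this gives
\begin{equation}
R_{j+1}-2\Delta\psi_{j+1}\ge\U+|\nabla\psi_{j+1}|^2+\frac1j|\nabla\psi_j|^2+|\nabla\varphi|^2
\ge\U+\Big(1+\frac1{j+1}\Big)|\nabla\psi_{j+1}|^2 .
\end{equation}
On the boundary, $H_{j+1}=H_j-\mathbb K_{\partial\Sigma_j}(\nu,\nu)$. So both parts of
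(\ref{Cj}) pass from $j$ to $j+1$.

Normalize $d\tau$, $dx$ and $dy$ to unit periods. First minimize in the class dual to $dx$,
which exists by (iii). The integral of $d\tau\wedge dy$ over the boundary of the minimizer is
$\pm1$, so it is odd for some component $\Sigma_1$. Next minimize in $\Sigma_1$, in the class
dual to $dy$. In the same way, some component $\Sigma\equiv\Sigma_2$ has
$\oint_{\partial\Sigma}d\tau$ odd. Write $\psi=\psi_2$, let $K$ be the Gauss curvature, and let
$B$ be the component of $F$ along $\Sigma$. Dropping the normal components in $\U$, we obtain
\begin{equation}\label{2d}
K-\Delta\psi\ge\tfrac34|\nabla\psi|^2+q-w^2+\tfrac14|DX|^2+\tfrac14|B|_X^2 .
\end{equation}

The boundary of $\Sigma$ is connected. Otherwise, take a curve $\Sigma_3$ of least weighted
length joining two boundary components. The computation above applies to it and gives
(\ref{Cj}) with $j=3$. Let a prime denote the derivative with respect to arc length, and put
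$\zeta=-\psi_3'-w$. By (\ref{gradw}), $|w'|\le q-\frac13w^2+\frac14|DX|^2$, and so
\begin{equation}
\zeta'\ge\tfrac23\big(\psi_3'^{\,2}-w^2\big)=\tfrac23\,\zeta(\zeta+2w).
\end{equation}
The boundary condition gives $\zeta>0$ at the initial point, hence everywhere. At the final
point it gives $\psi_3'>w$, so $\zeta<0$. This is a contradiction.

\subsection{A weighted inequality on the surface}

Fix any $t\in(-1,1)^3$, and take the functions (\ref{funcs}) with $r_h=1$, $a_i=t_i$ and
$m=\prod_i(1-t_i^2)$. Introduce $\xi\in[0,\infty)$ by $d\xi=d\Omega/f$, with $\xi=0$ at $r=1$.
Since $d\Omega/d(r^2)=\Omega S/2$, the derivatives with respect to $\xi$ are
\begin{equation}\label{ode}
\dot\Omega=f,\qquad\ddot\Omega=\Omega-\frac m{\Omega S},\qquad
\Omega|_{\xi=0}=\sqrt m,\qquad f|_{\xi=0}=0 .
\end{equation}
Let $\varrho$ be the distance from $\partial\Sigma$ in the metric $\tilde g=w^2g$, and let
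$\ell$ be its maximum. Setting $\xi=\ell-\varrho$ turns $r$, $\Omega$, $f$ and $S$ into
Lipschitz functions on $\Sigma$. They take constant values, such as $\Omega_b$ and $f_b$, on the
boundary. Almost everywhere, $\nabla\Omega=fw\,e$ for a $g$-unit vector $e$.

We need the classical theorem on parallel curves \cite{Hartman}, in the form given in section~2
of \cite{BH}. On a compact oriented surface with connected boundary and Euler characteristic
$\chi$, the length $\tilde L(v)$ of the curve $\varrho=v$ is continuous at $v=0$, and
$\tilde L(v)-Cv$ is non-increasing for some constant $C$. Moreover, for almost every $v$,
\begin{equation}
\frac{d\tilde L}{dv}\le-2\pi\chi+\int_{\varrho>v}\tilde K\,d\tilde A .
\end{equation}
The singular part of $d\tilde L$ is non-positive, so this also holds as an inequality of
measures. Multiply it by $f|_{\xi=\ell-v}\ge0$ and integrate over $0<v<\ell$. Integrating by
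parts and using the coarea formula on the left, and using Gauss-Bonnet on the right, we find
\begin{equation}
\int_\Sigma(\Omega\tilde K+\ddot\Omega)\,d\tilde A\le2\pi\chi\sqrt m
-\Omega_b\oint\tilde H_2\,d\tilde l+f_b\oint d\tilde l .
\end{equation}
Now substitute $d\tilde A=w^2dA$, $d\tilde l=w\,dl$,
$\tilde K\,d\tilde A=(K-\Delta\ln w)\,dA$ and
$\tilde H_2\,d\tilde l=(H_2+\partial_\eta\ln w)\,dl$. Integrate $\Omega\,\Delta(\psi-\ln w)$ by
parts and apply (\ref{2d}). The result is
\begin{equation}\label{int}
\oint\big[\Omega_b(H_2+\partial_\eta\psi)-f_bw\big]dl\le2\pi\chi\sqrt m-\int_\Sigma\mathcal I\,dA,
\end{equation}
where
\begin{equation}
\mathcal I=\Big(\tfrac34\Omega|\nabla\psi|^2-fw\,\partial_e\psi\Big)
+\Big(\tfrac14\Omega|DX|^2+f\,\partial_ew\Big)+\Omega(q-w^2)+\ddot\Omega\,w^2
+\tfrac14\Omega|B|_X^2 .
\end{equation}
The first bracket is at least $-f^2w^2/3\Omega$. By (\ref{gradw}), the second is at least
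$-f^2(q-w^2/3)/\Omega$. Using (\ref{ode}) and $\Omega^2-f^2=mr^2$, we get
\begin{equation}\label{I1}
\mathcal I\ge\frac m\Omega\Big(r^2q-\frac{w^2}S\Big)+\frac\Omega4|B|_X^2 .
\end{equation}

The first term in (\ref{I1}) is exactly large enough to make the second one linear in $B$.
To see this, let $\lambda$ be any $O(6)$ conjugate of $t\cdot J$. The Cauchy-Schwarz inequality
gives
\begin{equation}\label{CS1}
\sqrt m\,\langle\lambda,B\rangle\le\frac\Omega4|B|_X^2+\frac m{2\Omega}\tr(X\lambda X\lambda^T),
\qquad
\tr(X\lambda X\lambda^T)\le\tr(X^2\lambda\lambda^T).
\end{equation}
For the second inequality, note that its left side is $2\langle X\lambda,\lambda X\rangle$, and
that $X\lambda$ and $\lambda X=-(X\lambda)^T$ have the same norm. The positive matrix
$\hat h=r^2-\lambda\lambda^T$ has the eigenvalues $h_1,h_2,h_3$, each twice. One more
application of Cauchy-Schwarz gives
\begin{equation}\label{CS2}
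r^2q-\tfrac12\tr(X^2\lambda\lambda^T)=\tfrac12\tr(X^2\hat h)
\ge\frac{(\tr X)^2}{2\,\tr\,\hat h^{-1}}=\frac{w^2}S .
\end{equation}
Combining (\ref{I1})--(\ref{CS2}) and maximizing over $\lambda$ at each point, we conclude that
\begin{equation}
\mathcal I\ge\sqrt m\,\|B\|_t,\qquad\|B\|_t\equiv\max_\lambda\,\langle\lambda,B\rangle .
\end{equation}
The function $\|\cdot\|_t$ is a conjugation-invariant seminorm on $\mathfrak{so}(6)$.

For the left side of (\ref{int}), $r^2\ge\Omega^{2/3}$ implies
$\Omega-f=mr^2/(\Omega+f)\ge\frac m2\Omega^{-1/3}$. Let $L$ be the length of $\partial\Sigma$.
By (\ref{Cj}), $w\ge3$ and AM--GM, the left side is at least
\begin{equation}
L\Big(\delta\,\Omega_b+3\cdot\frac m2\,\Omega_b^{-1/3}\Big)\ge4L\,\delta^{1/4}(m/2)^{3/4}.
\end{equation}
The unknown $\Omega_b$ has dropped out. For every $t$ we now have
\begin{equation}\label{key}
\Big[32\,\delta L^4\prod_i(1-t_i^2)\Big]^{1/4}\le2\pi\chi-\int_\Sigma\|B\|_t\,dA .
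\end{equation}
In particular $\chi>0$, so $\Sigma$ is a disc. Its boundary has no winding in $x$ or $y$, since
$dx$ and $dy$ are closed on $M$. It is therefore homotopic in $T^3$ to an odd multiple of the
$\tau$ circle.

\subsection{Flux and holonomy}

It remains to find a single $\tilde\theta$, with $e^{\tilde\theta\cdot J}$ conjugate to the
holonomy of $\partial\Sigma$, such that
\begin{equation}\label{hol}
t\cdot\tilde\theta\le\int_\Sigma\|B\|_t\,dA\qquad\text{for all }t .
\end{equation}
This is a path version of Thompson's exponential formula \cite{Thompson}, and we give a direct
argument.

Identify $\Sigma$ with the unit disc, with polar coordinates $(v,\phi)$. Let $U(v)$ be the
holonomy around the circle of radius $v$, based on the ray $\phi=0$ and written in a gauge that
is parallel along this ray. Then $U(0)=1$. Up to sign, $Y=U^{-1}dU/dv$ is the integral over
$\phi$ of conjugates of $F_{v\phi}$. Hence $\int_0^1\|Y\|_t\,dv\le\int_\Sigma\|B\|_t\,dA$.

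Suppose first that $Y$ is a polynomial in $v$, so that $U$ is analytic. By Rellich's theorem
\cite{Kato}, $U=Ve^{\Theta\cdot J}V^{-1}$ with analytic $V(v)\in SU(4)$ and
$\Theta(v)\in\mathbb R^3$, where $\Theta(0)=0$. With $\omega=V^{-1}dV/dv$,
\begin{equation}
V^{-1}YV=\frac{d\Theta}{dv}\cdot J+e^{-\Theta\cdot J}\omega\,e^{\Theta\cdot J}-\omega .
\end{equation}
The sum of the last two terms is orthogonal to every $J_i$. Therefore
$t\cdot d\Theta/dv=\langle V(t\cdot J)V^{-1},Y\rangle\le\|Y\|_t$, and we can take
$\tilde\theta=\Theta(1)$. In general, approximate $Y$ uniformly by polynomials. The vectors
$\Theta(1)$ stay bounded by the inequality just proved, and any limit point satisfies
(\ref{hol}).

From (\ref{key}) and (\ref{hol}),
$\delta L^4\le(2\pi-t\cdot\tilde\theta)_+^4/32\prod_i(1-t_i^2)$ for all $t$. Taking the infimum
over $t$ proves Proposition~4. \hfill$\square$

\subsection{Proof of Theorem 3}

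Consider admissible data. We may assume that $\bar{\mathfrak e}<0$. As in \cite{BH}, we choose
the cutoff so that $H-w$ is almost constant. Solve
$\Delta_\gamma u=\bar{\mathfrak e}-\mathfrak e$ on $T^3$, and cut $M$ off at
$\ln\rho=\ln\rho_0+\rho_0^{-2}u$. The displacement changes $H$ by
$-\rho_0^{-4}\Delta_\gamma u+o(\rho_0^{-4})$. Thus $\rho_0^4(H-w)\to|\bar{\mathfrak e}|$
uniformly as $\rho_0\to\infty$.

Apply Proposition~4, and let $L_\gamma$ be the length of the resulting loop in $(T^3,\gamma)$.
Orient the loop so that its odd winding number $k$ is positive. Then $L_\gamma\ge k\beta$ and
$L=\rho_0L_\gamma(1+o(1))$, so
\begin{equation}
\big(|\bar{\mathfrak e}|+o(1)\big)L_\gamma^4\le\tfrac12\,p(\tilde\theta)\le\tfrac12\pi^4 .
\end{equation}
It follows that $L_\gamma$ and $k$ are bounded and that $\tilde\theta$ lies in the octahedron.
Pass to a sequence of cutoffs along which $k$ is constant and $\tilde\theta$ converges.

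The loops have bounded length, and $A$ tends uniformly to a flat connection. The conjugacy
classes of their holonomies therefore tend to that of $e^{k\theta\cdot J}$. So, up to
permutations and signs, the limit of $\tilde\theta$ is $k\theta-2\pi n$ with $\sum_in_i$ even.
Because $k$ is odd, $(k,n)$ obeys (\ref{parity}). By the continuity of $p$,
\begin{equation}
2|\bar{\mathfrak e}|\le T^4p_{k,n}(\theta)\le T^4p_*(\theta),
\end{equation}
which is (\ref{thm}).

For a $\Z_k$ quotient, apply this bound to the cover. We have
$k^{-4}p_{j,n'}(k\theta-2\pi n)=p_{jk,\,jn+n'}(\theta)$, and the label $(jk,jn+n')$ obeys
(\ref{parity}). Hence (\ref{thm}) holds for the quotient too.

Finally, consider the slice $z=\mathrm{const}$ of (\ref{metric}). It is the time-symmetric slice
of the static solution obtained by continuing $z$ to Lorentzian time, and its topology is
$\mathbb R^2\times T^2$. Conditions (i) and (iii) therefore hold. Condition (ii) holds with
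$\rho^2=r^2-\frac13\sum_ia_i^2+O(r^{-2})$. On the tori of constant $r$,
\begin{equation}
H=\frac{\Omega^2S-m}{\Omega^{1/3}f},\qquad w=\Omega^{2/3}S,\qquad
H-w=\frac m{2r^4}+O(r^{-6}).
\end{equation}
Thus $\mathcal E=-\C m$. By Lemma~1, the quotient with label $(k,n)$ has
$\mathcal E=-\C T^4p_{k,n}(\theta)$. The statements about equality now follow from parts (a),
(b) and (c) of Proposition~2. \hfill$\square$

\section{Conclusion}

We have proved a sharp lower bound on the energy of $SO(6)$ gauged supergravity on a circle with
an arbitrary R-symmetry twist. Through the holographic dictionary it gives the EoS
(\ref{main}) at all imaginary chemical potentials. Both black hole branches of \cite{Mamo}
minimize the energy at their own values of the source, so no admissible hairy or inhomogeneous
phase has a higher pressure. The transition reported at $T_{min}$ is absent, and the
singularity of that family is the third-order point (\ref{third}). Where the rotating brane no
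longer has positive pressure, smooth $\Z_k$ quotients take over. The vacuum energy is then
negative for every twist that breaks supersymmetry.

The theorem concerns classical maximal data with the topology (iii), and their cyclic
quotients. We have not shown that the minimizer is unique. We have also not treated the fields
outside the truncation of \cite{CLPST}, such as the three-form fluxes and the higher
Kaluza-Klein modes. In the full ten-dimensional theory, the smooth solutions of
section~\ref{phases} show that the classical ground-state energy density is at most
$-\C T^4p_*$. Whether those additional fields can lower it further remains open.

\begin{thebibliography}{99}
\bibitem{AdSCFT} J.~M.~Maldacena, hep-th/9711200; S.~S.~Gubser, I.~R.~Klebanov and
A.~M.~Polyakov, hep-th/9802109; E.~Witten, hep-th/9802150.
\bibitem{KLT} P.~Kraus, F.~Larsen and S.~P.~Trivedi, hep-th/9811120.
\bibitem{Mamo} K.~A.~Mamo, arXiv:1610.09792.
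\bibitem{HM} G.~T.~Horowitz and R.~C.~Myers, hep-th/9808079.
\bibitem{BH} S.~Brendle and P.-K.~Hung, ``Systolic inequalities and the Horowitz-Myers
conjecture,'' arXiv:2406.04283.
\bibitem{BH2} S.~Brendle and P.-K.~Hung, ``The rigidity statement in the Horowitz-Myers
conjecture,'' arXiv:2504.16812.
\bibitem{AR} A.~Anabal\'on and S.~F.~Ross, arXiv:2104.14572.
\bibitem{ANO} A.~Anabal\'on, H.~Nastase and M.~Oyarzo, arXiv:2402.18482.
\bibitem{KS} S.~P.~Kumar and R.~Stuardo, arXiv:2405.03739.
\bibitem{ANNOS} A.~Anabal\'on, H.~Nastase, C.~Nunez, M.~Oyarzo and R.~Stuardo,
arXiv:2603.18141.
\bibitem{CLPST} M.~Cveti\v c, H.~L\"u, C.~N.~Pope, A.~Sadrzadeh and T.~A.~Tran,
hep-th/0003103.
\bibitem{SY} R.~Schoen and S.-T.~Yau, Manuscripta Math.\ {\bf 28}, 159 (1979).
\bibitem{Townsend} P.~K.~Townsend, Phys.\ Lett.\ B {\bf 148}, 55 (1984).
\bibitem{ABMM} O.~Aharony, F.~Benini, O.~Mamroud and E.~Milan, arXiv:2104.13932.
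\bibitem{fractal} M.~N.~Chernodub, arXiv:2210.05651; N.~Benjamin, J.~Lee, S.~Pal,
D.~Simmons-Duffin and Y.~Xu, arXiv:2405.17562.
\bibitem{BCS} K.~Behrndt, M.~Cveti\v c and W.~A.~Sabra, hep-th/9810227.
\bibitem{Ten} M.~Cveti\v c {\it et al.}, hep-th/9903214.
\bibitem{RS} J.~G.~Russo and K.~Sfetsos, hep-th/9901056.
\bibitem{SS} D.~T.~Son and A.~O.~Starinets, hep-th/0601157.
\bibitem{Gruter} H.~Federer, {\it Geometric Measure Theory} (Springer, 1969);
M.~Gr\"uter, Manuscripta Math.\ {\bf 58}, 295 (1987).
\bibitem{Hartman} P.~Hartman, Amer.\ J.\ Math.\ {\bf 86}, 705 (1964); K.~Shiohama, T.~Shioya and
M.~Tanaka, {\it The Geometry of Total Curvature on Complete Open Surfaces} (Cambridge, 2003),
Ch.~4.
\bibitem{Thompson} R.~C.~Thompson, Linear Multilinear Algebra {\bf 19}, 187 (1986).
\bibitem{Kato} T.~Kato, {\it Perturbation Theory for Linear Operators} (Springer, 1976),
Ch.~II, Theorem~1.10 and \S6.
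\end{thebibliography}

\end{document}
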